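\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\intr}{\operatorname{int}}

\begin{document}

\title{Witt bordism without stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Intersection cohomology is a topological invariant, but Siegel's computation of the bordism groups of Witt spaces depends on a triangulation. We prove his theorem for spaces with neither a triangulation nor a stratification. A finite-dimensional space that is an oriented manifold away from a closed set of codimension two carries at most one self-dual complex satisfying the middle perversity support condition. We call the space Witt if it carries one, and we show that the Witt class of the intersection form is a complete bordism invariant of such spaces in positive dimensions. In particular, a topological Witt pseudomanifold with trivial Witt class bounds a Witt space that is locally conical away from one arc.
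\end{abstract}

\tableofcontents

\section{Introduction}

Goresky and MacPherson \cite{GM} proved that the intersection cohomology of a topological pseudomanifold can be computed from any stratification. Friedman \cite{F1} showed that this remains true for superperversities and codimension one strata once the singular locus is fixed, and further invariance theorems appear in \cite{HS,CST,Sa}. In all of these results the space has a stratification, even though the answer does not depend on it.

One of the first purposes of the theory was to extend the signature to singular spaces as a bordism invariant. Here the purely topological situation is much less well understood. Siegel \cite{Si} proved that an oriented PL Witt space of positive dimension bounds if and only if the Witt class of its intersection form vanishes. His groups have been identified with Witt groups of sheaves on polyhedra \cite{Wo} and with the bordism groups of smoothly stratified Witt spaces \cite{ABP}. Characteristic classes have been defined for topological Witt spaces \cite{CSW}. But, as far as we know, every construction of a null-bordism from the vanishing of the Witt class has required a triangulation or tubular neighborhoods. Topological pseudomanifolds need not have either \cite{AH,Qu}. Friedman, who compared stratified and unstratified bordism in the PL category, records the topological category as an open problem \cite{F4}.

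We will prove Siegel's theorem in a category in which stratifications do not appear at all. Let $\F$ be $\Q$ or $\F_p$ with $p$ odd. Let $X$ be a locally compact, separable, metrizable space that is an oriented $n$-manifold away from a closed set of dimension $\leq n-2$. We call $X$ a \emph{Witt space} if the constant sheaf $\F$ on the manifold part extends to a Verdier self-dual complex $\mc P$ such that, for each $j>0$, the sheaf $\mc H^j(\mc P)$ lives on an $F_\sigma$ set of dimension $\leq n-2j-2$. The complex $\mc P$ is then unique, so this is a property of the oriented space. For a topological pseudomanifold it is Siegel's condition on links. In general we assume no local cone structure and no constructibility, and the stalks of $\mc P$ may be infinite-dimensional. Nonetheless, a compact Witt space of dimension $4k$ has a class $w(X)$ in the Witt group $W(\F)$.

\begin{theorem}[Theorem \ref{T: main}]
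A compact Witt space $X$ of dimension $n>0$ bounds if and only if either $4\nmid n$ or $w(X)=0$. The bordism group of $n$-dimensional Witt spaces is $\Z$ for $n=0$, is $W(\F)$ for $n=4k>0$, and is $0$ otherwise. In particular, every compact Witt space is bordant to a PL one.
\end{theorem}

For locally conical spaces, the null-bordisms that we construct are very nearly locally conical.

\begin{corollary}[Corollary \ref{C: arc}]
A compact oriented topological Witt pseudomanifold of dimension $n\geq 3$, with $w(X)=0$ if $4\mid n$, bounds a Witt space that is a topological pseudomanifold with boundary outside one arc in its interior.
\end{corollary}

We should say what is not proved. We do not know whether the arc can be removed, so we do not compute the groups in which the bordisms themselves must be locally conical everywhere. Nor do we prove that bordism of maps from Witt spaces to a target is a homology theory. Thus the question of \cite{F4}, in its locally conical form, is not settled here.

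The main ingredient is the following replacement for Siegel's irreducible cycles.

\begin{proposition}[Proposition \ref{P: carrier}]
Let $X$ be a compact Witt space of dimension $2k\geq 4$ whose manifold part is connected. For every subspace $\Lambda\subset H^k(X;\mc P)$ there is a compact set $A\subset X$ such that $H^j(A;\mc P)=0$ for $j>k$ and $H^k_A(X;\mc P)\to H^k(X;\mc P)$ is an isomorphism onto $\Lambda$.
\end{proposition}

The set $A$ may be very wild, and we have no control of its cohomology below degree $k$. The point is that no such control is needed in order to collapse $A$.

Section \ref{S: def} contains the definitions. In Section \ref{S: unique} we characterize intersection cohomology without reference to a stratification. Over a field, this recovers the main theorem of \cite{F1}. Section \ref{S: cycles} constructs the set $A$, and Section \ref{S: main} proves the main theorem.

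Several ideas are borrowed. The dimension count in Lemma \ref{L: extend} is the one that underlies the Goresky--MacPherson intersection pairing. Killing an isotropic class by collapsing a cycle is Siegel's idea. Lemma \ref{L: alg} is a form of Ranicki's algebraic surgery \cite{Ra}, as used for self-dual sheaves by Cappell and Shaneson \cite{CS}. The finiteness property in Proposition \ref{P: basic}(4) is of the type introduced by Wilder for generalized manifolds.

\section{Definitions}\label{S: def}

\subsection{Some conventions}

The field $\F$ is $\Q$ or $\F_p$ with $p$ odd, although Section \ref{S: unique} is valid over any field. Complexes belong to the bounded derived category of sheaves of $\F$-vector spaces. We write $H^*$ for hypercohomology and $E^*$ for the dual of a vector space $E$. The notation $V'\Subset V$ means that the closure of $V'$ is a compact subset of $V$.

We use the following standard facts about the Verdier dual $\mc D$; see \cite{KS,Bo}. For $V$ open and $K$ compact,
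\[
H^j(V;\mc D\mc P)=H^{-j}_c(V;\mc P)^*,\qquad H^j_K(X;\mc D\mc P)=H^{-j}(K;\mc P)^*,
\]
and $\Hom(\mc P,\mc D\mc Q[-n])=H^n_c(X;\mc P\otimes\mc Q)^*$. The functor $\mc D$ commutes with proper direct images and satisfies $\mc Dj_!=Rj_*\mc D$ for an open inclusion $j$. For the projection $\pr:X\times\R\to X$ we have $\mc D\pr^*=\pr^*\mc D[1]$.

A complex is \emph{reflexive} if $\mc P\to\mc D\mc D\mc P$ is an isomorphism. This is a local property, and it is preserved by cones, proper direct images and $\pr^*$. Constructible complexes are reflexive.

We also use \emph{continuity}: $H^*(K;\mc P)$ is the direct limit of $H^*(V;\mc P)$ over the neighborhoods $V$ of $K$. Likewise, $H^*_c(V;\mc P)$ is the direct limit of $H^*_K(X;\mc P)$ over compact $K\subset V$, and of $H^*_c(V';\mc P)$ over open $V'\Subset V$.

\subsection{Spaces}

Spaces on which we consider sheaves are locally compact, separable, metrizable and finite-dimensional. Dimension means covering dimension, and a set of negative dimension is empty. We need the following facts \cite{HW}.
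\begin{itemize}
\item \emph{Sum theorem.} A countable union of $F_\sigma$ sets of dimension $\leq d$ has dimension $\leq d$.
\item \emph{Decomposition.} A set of dimension $\leq d$, where $d\geq0$, is the union of a relative $F_\sigma$ set of dimension $\leq d-1$ and a set of dimension $\leq0$. A union of $d+1$ sets of dimension $\leq 0$ has dimension $\leq d$.
\item \emph{Separation.} If $T\subset X$ and $\dim T\leq0$, then $X$ has a countable base of open sets whose boundaries miss $T$.
\item In a connected $n$-manifold, a closed nowhere dense set has dimension $\leq n-1$, and a closed set of dimension $\leq n-2$ does not separate.
\item $\dim(S\times\R)\leq\dim S+1$, and $H^j_c(S;\F)=0$ for $j>\dim S$ if $S$ is locally compact.
\end{itemize}

\begin{definition}
An \emph{$n$-dimensional singular pair} $(X,\Sigma)$ consists of a space $X$ and a closed set $\Sigma$ of dimension $\leq n-1$ such that $U=X-\Sigma$ is a topological $n$-manifold. It is \emph{oriented} if $U$ is. For a complex $\mc P$ on $X$ we put $\mc P^\vee=\mc D\mc P[-n]$.
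\end{definition}

\subsection{Intersection cohomology}

As in \cite{F1}, a \emph{perversity} is a function $\bar p:\Z^{\geq1}\to\Z$ with $\bar p(c)\leq\bar p(c+1)\leq\bar p(c)+1$; superperversities are allowed. Its dual $\bar q(c)=c-2-\bar p(c)$ is also a perversity. Let $\bar p^{-1}(j)$ be the least $c\geq1$ with $\bar p(c)\geq j$, or $\infty$ if there is none. We say that $\mc P$ \emph{satisfies $S(\bar p)$} if, for every $j$, the sheaf $\mc H^j(\mc P)|_\Sigma$ vanishes outside an $F_\sigma$ set of dimension $\leq n-\bar p^{-1}(j)$.

\begin{definition}\label{D: witt}
Let $(X,\Sigma)$ be an oriented $n$-dimensional singular pair with $\dim\Sigma\leq n-2$. A \emph{Witt complex} is a complex $\mc P$ on $X$ such that:
\begin{description}
\item[$(Wa)$] $\mc P|_U\cong\F_U$.
\item[$(Wb)$] $\mc P$ is reflexive.
\item[$(Wc)$] For each $j>0$, both $\mc H^j(\mc P)$ and $\mc H^j(\mc P^\vee)$ vanish outside an $F_\sigma$ set of dimension $\leq n-2j-2$.
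\end{description}
If a Witt complex exists, we call $X$ a \emph{Witt space}.
\end{definition}

Proposition \ref{P: basic} shows that this agrees with the description in the introduction. Under $(Wa)$ and $(Wc)$, both $\mc P$ and $\mc P^\vee$ satisfy $S(\bar m)$ for $\bar m(c)=\lfloor c/2\rfloor-1$. They therefore also satisfy the weaker condition for the dual perversity.

Here are some examples. An oriented topological pseudomanifold satisfying Siegel's link condition is a Witt space, with $\mc P$ the middle perversity Deligne sheaf \cite{GM}. So is any of the homotopically stratified spaces of \cite{F3} whose middle Deligne sheaf is self-dual. For a wilder example, let $A\subset S^4$ be a Menger curve and let $\pi:S^4\to S^4/A$ be the quotient map. Then $R\pi_*\F$ is a Witt complex, and it has an infinite-dimensional stalk.

\begin{definition}
A compact $n$-dimensional Witt space $X$ \emph{bounds} if it is a closed subspace of a compact space $W$, with an open collar $X\times[0,1)$, such that $W-X$ is an $(n+1)$-dimensional Witt space having the product orientation on the collar. Two compact Witt spaces $X$ and $X'$ are \emph{bordant} if $X\sqcup-X'$ bounds.
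\end{definition}

\section{Intersection cohomology does not need a stratification}\label{S: unique}

\begin{lemma}\label{L: vanish}
If a sheaf $\mc G$ on $X$ vanishes outside a set of dimension $\leq d$, then $H^s_c(X;\mc G)=0$ for $s>d$.
\end{lemma}

\begin{proof}
The sheaf $\mc G$ is the filtered union of its subsheaves generated by finitely many local sections, and $H_c^*$ commutes with filtered unions. Each such subsheaf is a finite iterated extension of sheaves generated by one local section. These have the form $\F_Z$, with $Z$ a locally closed subset of the given set.
\end{proof}

\begin{lemma}\label{L: extend}
Let $(X,\Sigma)$ be an $n$-dimensional singular pair. If $\mc P$ satisfies $S(\bar p)$ and $\mc Q$ satisfies $S(\bar q)$, then restriction
\[
\Hom(\mc P,\mc Q^\vee)\to\Hom(\mc P|_U,\mc Q^\vee|_U)
\]
is bijective.
\end{lemma}

\begin{proof}
The map is the transpose of $H^n_c(U;\mc P\otimes\mc Q)\to H^n_c(X;\mc P\otimes\mc Q)$. It is therefore enough to show that $H^t_c(\Sigma;\mc P\otimes\mc Q)=0$ for $t\geq n-1$.

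The cohomology sheaves of $\mc P\otimes\mc Q$ are sums of the sheaves $\mc H^i(\mc P)\otimes\mc H^j(\mc Q)$. On $\Sigma$, such a summand lives on a set of dimension $\leq n-c$, where $c=\max(\bar p^{-1}(i),\bar q^{-1}(j))$. If it is nonzero, then $c$ is finite, and monotonicity gives $i+j\leq\bar p(c)+\bar q(c)=c-2$. By Lemma \ref{L: vanish}, it contributes to the hypercohomology spectral sequence only in total degrees $\leq n-2$.
\end{proof}

\begin{theorem}\label{T: unique}
Let $(X,\Sigma)$ be a singular pair, and let $\mc P_1$ and $\mc P_2$ be reflexive complexes such that each $\mc P_i$ satisfies $S(\bar p)$ and each $\mc P_i^\vee$ satisfies $S(\bar q)$. Then every isomorphism $\mc P_1|_U\cong\mc P_2|_U$ extends uniquely to an isomorphism $\mc P_1\cong\mc P_2$.
\end{theorem}

\begin{proof}
Since $\mc P_l=(\mc P_l^\vee)^\vee$, Lemma \ref{L: extend} applies to each $\Hom(\mc P_i,\mc P_l)$. So the isomorphism and its inverse extend uniquely, and both composites are the identity.
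\end{proof}

The Deligne sheaf of any topological stratification with singular locus $\Sigma$ satisfies these hypotheses, by conditions $(1'b)$ and $(1'c)$ of \cite{F1}. So for field coefficients Theorem \ref{T: unique} contains the main theorem of that paper. It also shows that a topological pseudomanifold that is Witt in our sense has isomorphic lower and upper middle Deligne sheaves, which is Siegel's condition.

\begin{proposition}\label{P: basic}
Let $X$ be an $n$-dimensional Witt space.
\begin{enumerate}
\item The Witt complex $\mc P$ is unique, and it is unchanged if $\Sigma$ is enlarged to another closed set of dimension $\leq n-2$. The orientation extends to a unique symmetric isomorphism $\theta:\mc P\to\mc P^\vee$. Conversely, a complex that satisfies $(Wa)$ and $(Wc)$ and is isomorphic to its dual is a Witt complex.
\item Open subsets of $X$ are Witt, and so is $X\times\R$, with Witt complex $\pr^*\mc P$. An oriented singular pair covered by two open Witt subspaces is Witt.
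\item $\mc H^j(\mc P)=0$ for $j<0$, and $H^0(V;\mc P)=H^0(V\cap U;\F)$ for every open set $V$.
\item If $K$ is a compact subset of an open set $V$, then $H^j(V;\mc P)\to H^j(K;\mc P)$ has finite rank.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The axioms persist when $\Sigma$ is enlarged. Uniqueness and the existence of $\theta$ follow from Theorem \ref{T: unique}. The transpose of $\theta$ agrees with $\theta$ on $U$, so it equals $\theta$ by Lemma \ref{L: extend}.

For the converse, Lemma \ref{L: extend} still produces a symmetric map $\theta$. It also gives $\Hom(\mc P,\mc P)=H^0(U;\F)$, so $\theta$ differs from the given isomorphism by an automorphism. Thus $\theta$ is an isomorphism. By symmetry it is the composite of $\mc P\to\mc P^{\vee\vee}$ with $\theta^\vee$, so $\mc P$ is reflexive.

(2) Only the last statement needs comment. By (1), the two Witt complexes are isomorphic on the overlap, so they can be glued by a Mayer--Vietoris mapping cone. The axioms are local, by the sum theorem.

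(3) Lemma \ref{L: vanish} gives $H^t_c(V;\mc P)=0$ for $t>n$, so $H^j(V;\mc P)=0$ for $j<0$ by duality. The second statement is Lemma \ref{L: extend} for maps $\F_V\to\mc P|_V$.

(4) Put $E=H^j(K;\mc P)$, and let $E_0\subset E$ be the image of $H^j(V;\mc P)$. Consider
\[
t:E^*=H^{n-j}_K(X;\mc P)\longrightarrow H^{n-j}_c(V;\mc P).
\]
Every linear functional on the target is given by a class $u\in H^j(V;\mc P)$. Since $\theta$ is symmetric, its composite with $t$ is, up to sign, evaluation at $u|_K$. Hence $\ker t$ is the annihilator of $E_0$, the image of $t$ is $E_0^*$, and every functional on $E_0^*$ is evaluation at an element of $E_0$. So $E_0\to E_0^{**}$ is onto, which forces $\dim E_0<\infty$.
\end{proof}

By (2), cylinders are bordisms and bordisms can be glued along their collars. We obtain bordism groups $\Omega_n$ under disjoint union.

If $X$ is compact of dimension $2k$, then $H^k(X;\mc P)$ is finite-dimensional by (4), and $\theta$ gives it a nonsingular $(-1)^k$-symmetric form. For $k$ even, let $w(X)\in W(\F)$ be the class of this form. For a PL Witt space it is Siegel's invariant.

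\begin{lemma}\label{L: invariant}
If a compact Witt space $X$ of dimension $2k$ bounds, then $H^k(X;\mc P)$ has a Lagrangian subspace.
\end{lemma}

\begin{proof}
Let $W$ be a null-bordism. On the open collar, the Witt complex $\mc P_W$ of $W-X$ and its duality are pulled back from $X$, by uniqueness. So $\mc P_W$ extends over $W$, and the sequence of the pair $(W,X)$ reads
\[
H^k(W-X;\mc P_W)\xrightarrow{\ r\ }H^k(X;\mc P)\xrightarrow{\ \delta\ }H^{k+1}_c(W-X;\mc P_W).
\]
Here $r$ is restriction to the open collar and $\delta$ is extension by zero from it, so they are transposes up to sign. Therefore $(\operatorname{im}r)^\perp=\ker\delta=\operatorname{im}r$.\end{proof}

\section{Cycles without regular neighborhoods}\label{S: cycles}

Siegel represents an isotropic class by an irreducible PL cycle and collapses a regular neighborhood of it. Neither step is available to us. We will construct the cycle as the intersection of a decreasing sequence of open sets, and in the next section we will collapse the cycle itself.

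Throughout this section, $X$ is a compact Witt space of dimension $n=2k\geq4$. Coefficients are in $\mc P$, except for subsets of $U$, where they are in $\F$. For $V$ open and $K$ compact, put
\[
C(V)=H^k_c(V),\qquad C(K)=H^k_K(X)=H^k(K)^*.
\]
We call the elements of these groups \emph{cycles}. Both groups are covariant for inclusions, and $C(V)$ is the direct limit of the $C(K)$ with $K\subset V$. A subset \emph{carries} a cycle if the cycle comes from that subset. Recall that $H^k(V)=C(V)^*$.

\begin{remark}\label{R: limit}
Suppose that $V_0\Supset V_1\Supset\cdots$ are open, and that the cycles $\zeta^m\in C(V_m)$ are compatible under the inclusions. Put $A=\bigcap V_m$. Then $H^k(A)=\varinjlim H^k(V_m)$, so the $\zeta^m$ define a functional $\zeta\in C(A)$. Its image in $C(V_m)$ is $\zeta^m$, because $H^k(V_m)$ separates the elements of $C(V_m)$.
\end{remark}

The sheaves $\mc H^j(\mc P)$ vanish unless $0\leq j<k$. Put $S_0=X$, and for $0<j<k$ let $S_j$ be an $F_\sigma$ set of dimension $\leq n-2j-2$ outside which $\mc H^j(\mc P)$ vanishes. Call a set $T\subset X$ \emph{$r$-small} if
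\[
\dim(T\cap S_j)\leq r-j\qquad\text{for }0\leq j<k.
\]
By Lemma \ref{L: vanish}, a locally closed $r$-small set $T$ has $H^t_c(T)=0$ for $t>r$.

\begin{lemma}\label{L: gp}
Let $G\subset X$ be an $F_\sigma$ set of dimension $\leq n-1$. There is a $(k-1)$-small $F_\sigma$ set $B$ such that $X-B$ is $k$-small and $G-B$ is $(k-1)$-small.
\end{lemma}

\begin{proof}
Let $Y$ range over $X$, $G$ and the $S_j$ with $j>0$, and let $d_Y$ be the corresponding bound $n$, $n-1$ or $n-2j-2$. We construct $F_\sigma$ sets $X=X_0\supset X_1\supset\cdots$ such that
\[
\dim(X_c-X_{c+1})\leq0,\qquad\dim(Y\cap X_c)\leq d_Y-c .
\]
Suppose $X_c$ is given. Repeated decomposition gives an $F_\sigma$ set $T_Y\subset Y\cap X_c$ of dimension $\leq0$ whose complement in $Y\cap X_c$ has dimension $\leq d_Y-c-1$. The union $T$ of the $T_Y$ has dimension $\leq0$ by the sum theorem. Choose a countable base of $X$ whose boundaries miss $T$, and let $X_{c+1}$ be the intersection of $X_c$ with the union of these boundaries. This set has the required properties.

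Note that $\dim(X-X_c)\leq c-1$. Now put
\[
B=X_{k+1}\cup(G\cap X_k)\cup\bigcup_{0<j<k}(S_j\cap X_{k-j}).
\]
The sets $X-B$, $G-B$ and $S_j-B$ miss $X_{k+1}$, $X_k$ and $X_{k-j}$ respectively. Their dimensions are therefore at most $k$, $k-1$ and $k-j-1$. This proves the two statements about complements.

The first two pieces of $B$ have dimension $\leq k-1$, and $S_j\cap X_{k-j}$ has dimension $\leq k-j-2$. So $\dim B\leq k-1$. For $i>0$, the set $B\cap S_i$ lies in $\bigcup_{j\geq i}(S_j\cap X_{k-j})$, which has dimension $\leq k-i-2$. Hence $B$ is $(k-1)$-small.
\end{proof}

\begin{lemma}\label{L: avoid}
Let $V$ be open and let $B$ be a $(k-1)$-small $F_\sigma$ set. If $B$ is closed, then $C(V-B)\to C(V)$ is onto. In general, any finitely many cycles in $C(V)$ are carried by a compact subset of $V-B$.
\end{lemma}

\begin{proof}
The first statement holds because $H^k_c(V\cap B)=0$. For the second, write $B=\bigcup_{m\geq0}B_m$ with each $B_m$ closed. Starting from $V_0=V$, lift the cycles successively to open sets $V_{m+1}\Subset V_m-B_m$, and apply Remark \ref{R: limit}.
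\end{proof}

The only PL topology we need takes place inside one coordinate ball.

\begin{lemma}\label{L: ball}
Let $D$ be a PL $2k$-ball with $k\geq2$, let $N\subset\partial D$ be a compact polyhedron, and let $L\subset H_k(D,N)$ be a subspace. There is a compact polyhedron $R$, with $N\subset R\subset D$, such that $H_k(R,N)\to H_k(D,N)$ has image $L$.
\end{lemma}

\begin{proof}
We may assume $N\neq\emptyset$. Identify $H_k(D,N)$ with $H_{k-1}(N)$. We need the kernel of $H_{k-1}(N)\to H_{k-1}(R)$ to be $L$.

Let $N^+$ be the union of $N$ with an abstract cone on its $(k-2)$-skeleton. Then $N^+$ is $(k-2)$-connected, and $H_{k-1}(N)\to H_{k-1}(N^+)$ is injective. Since $\F$ is a prime field, the Hurewicz theorem shows that the image of $L$ has a basis represented by PL maps $S^{k-1}\to N^+$. Attach $k$-cells along these maps. We get a polyhedron $R_0\supset N$ such that $\dim(R_0-N)\leq k$ and $H_{k-1}(N)\to H_{k-1}(R_0)$ has kernel $L$.

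By general position \cite[Chapter 5]{RS}, the inclusion of $N$ extends to a PL map $R_0\to D$ that sends $R_0-N$ into the interior and is injective except at finitely many points. Its image $R$ is homotopy equivalent to a wedge of $R_0$ with circles. So $H_{k-1}(R_0)\to H_{k-1}(R)$ is injective.
\end{proof}

Call an open set $V$ \emph{good} if $V\cap U$ is nonempty and connected. The next lemma is a homological Whitney trick.

\begin{lemma}\label{L: whitney}
Let $V$ be good. Let $\zeta_1,\dots,\zeta_r\in C(V)$, and let $u\in H^k(V)$ pair to zero with every $\zeta_i$. Then there is a good open set $V'\Subset V$ that carries all the $\zeta_i$ and satisfies $u|_{V'}=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the problem can be moved into a ball.} Choose a maximal family of disjoint open subsets $O_l\cong\R^n$ of $V\cap U$. Their union is dense in $V\cap U$, so $G=V-\bigcup O_l$ has dimension $\leq n-1$. By Lemmas \ref{L: gp} and \ref{L: avoid}, the $\zeta_i$ are carried by a compact set $A\subset V$ such that $A\cap G$ is $(k-1)$-small. Then $H^k(A\cap G)=0$, so $u|_A$ comes from $H^k_c(A-G)$. Hence $u$ vanishes on $A-\Omega$ for some relatively open set $\Omega\Subset A-G$.

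The compact set $\overline\Omega$ meets finitely many of the $O_l$, and it meets each in a compact set. Since $V\cap U$ is connected, it contains a chart $O\cong\R^n$ that meets each of these $O_l$. Applying compactly supported homeomorphisms of the $O_l$, we may expand $O$ until it contains $\overline\Omega$. Choose a PL ball $D$ in this chart with $\overline\Omega\subset\intr D$. Then $u$ vanishes on $A-\intr D$.

\emph{Step 2: the cycles can be rebuilt inside the ball.} By continuity, there is a compact polyhedron $N\subset\partial D$, containing $A\cap\partial D$, such that $u$ vanishes on $A_1=(A-\intr D)\cup N$. Put $K=A_1\cup D$. Then $A_1\cap D=N$, and $K$ contains $A$. We regard the $\zeta_i$ as elements of $C(K)$.

The class $u|_K$ comes from some $v\in H^k(K,A_1)=H^k(D,N)$. Let $\eta_i\in H_k(D,N)$ be the image of $\zeta_i$. Then $\langle v,\eta_i\rangle=\pm\langle u,\zeta_i\rangle=0$. Apply Lemma \ref{L: ball} to the span of the $\eta_i$, and put $A'=A_1\cup R$.

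The class $v$ vanishes in $H^k(R,N)=H^k(A',A_1)$, so $u|_{A'}=0$. Each $\eta_i$ vanishes in $H_k(D,R)=H^k(K,A')^*$. The exact sequence
\[
C(A')\to C(K)\to H^k(K,A')^*
\]
now shows that $A'$ carries each $\zeta_i$.

\emph{Step 3: the carrier has a good neighborhood.} Choose open sets $Q'\Subset Q\Subset V$ with $A'\subset Q'$, $Q'\cap U\neq\emptyset$ and $u|_{\overline Q}=0$. By Proposition \ref{P: basic}(3) and (4), only finitely many components of $Q\cap U$ meet $Q'$. Remove from $Q$ the closure of the union of the other components. What remains is an open set $Q_1\supset Q'$ such that $Q_1\cap U$ has finitely many components.

Let $\Gamma\subset V\cap U$ be a connected finite union of arcs meeting each of them. Since $k\geq2$, we have $H^k_c(\Gamma-\overline Q)=0$. So $u$ vanishes on $\overline Q\cup\Gamma$, and hence on a neighborhood of this set. Take $V'$ to be the union of $Q_1$ with a sufficiently small connected open neighborhood of $\Gamma$ in $V\cap U$.
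\end{proof}

\begin{proposition}\label{P: carrier}
Suppose that $U$ is connected, and let $\Lambda\subset H^k(X)$ be a subspace. There is a compact set $A\subset X$ such that $H^j(A)=0$ for $j>k$ and $C(A)\to H^k(X)$ is an isomorphism onto $\Lambda$.
\end{proposition}

\begin{proof}
We may assume $\Lambda\neq0$. Let $\zeta_1,\dots,\zeta_r$ be a basis of $\Lambda\subset C(X)$. Take $B=\bigcup_{m\geq0}B_m$ from Lemma \ref{L: gp}, with $G=\emptyset$ and each $B_m$ closed. We construct good open sets $X=V_0\Supset V_1\Supset\cdots$, with compatible lifts of the $\zeta_i$, such that:
\begin{enumerate}
\item[(i)] $V_{m+1}$ misses $B_m$;
\item[(ii)] every class in $H^k(V_m)$ that pairs to zero with all the $\zeta_i$ restricts to zero on $V_{m+1}$.
\end{enumerate}

Suppose $V_m$ is given. The set $V_m-B_m$ is good because $\dim B_m\leq n-2$, and it carries the cycles by Lemma \ref{L: avoid}. Lemma \ref{L: whitney}, with $u=0$, gives a good set $V'\Subset V_m-B_m$ that still carries them. By Proposition \ref{P: basic}(4), the image of $H^k(V_m)$ in $H^k(V')$ is finite-dimensional. Choose a basis for the part of this image that pairs to zero with the $\zeta_i$, and apply Lemma \ref{L: whitney} to its members in turn. The last open set obtained is $V_{m+1}$.

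Put $A=\bigcap V_m$. By (i), $A$ misses $B$, so it is $k$-small and $H^j(A)=0$ for $j>k$. By Remark \ref{R: limit}, the $\zeta_i$ lift to functionals on $H^k(A)=\varinjlim H^k(V_m)$. By (ii), these functionals have no common kernel, so they span $C(A)$. Their images form a basis of $\Lambda$.
\end{proof}

\section{The main theorem}\label{S: main}

We now come to the computation of the bordism groups.

\begin{theorem}\label{T: main}
A compact Witt space $X$ of dimension $n>0$ bounds if and only if either $4\nmid n$ or $w(X)=0$. Consequently $\Omega_0=\Z$, the map $w:\Omega_{4k}\to W(\F)$ is an isomorphism for $k>0$, and $\Omega_n=0$ for all other $n$. The natural map from the PL Witt bordism group to $\Omega_n$ is an isomorphism for every $n$.
\end{theorem}

We will use two kinds of bordism: cones and collapses.

\begin{lemma}\label{L: cone}
Let $X$ be a compact Witt space of dimension $n>0$. If $n$ is odd, or if $n=2k$ and $H^k(X;\mc P)=0$, then $X$ bounds its cone.
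\end{lemma}

\begin{proof}
Let $j$ be the inclusion of $X\times(0,1)$ in the open cone, let $v$ be the vertex, and put $\mc G=\pr^*\mc P$. The stalk of $Rj_*\mc G$ at $v$ is $H^*(X;\mc P)$, which is finite-dimensional.

We have $(j_!\mc G)^\vee\cong Rj_*\mc G$. The compactly supported cohomology of $Rj_*\mc G$ on a conical neighborhood of $v$ is $H^*_c(X\times[0,\epsilon);\pr^*\mc P)=0$. So $(Rj_*\mc G)^\vee$ has zero stalk at $v$, and it is therefore $j_!\mc G$. It follows that $j_!\mc G$ is reflexive.

Put $s=\lfloor(n-1)/2\rfloor$ and $\mc P_c=\tau_{\leq s}Rj_*\mc G$. This complex differs from $j_!\mc G$ by a finite-dimensional complex at $v$, so it is reflexive. Dualizing the truncation triangle gives
\[
\mc H^i(\mc P_c^\vee)_v=\begin{cases}H^{n-i}(X;\mc P)^*&\text{if }n-i>s,\\0&\text{otherwise.}\end{cases}
\]
Under either hypothesis this vanishes for $i>s$. In dimension $n+1$, axiom $(Wc)$ allows a point to carry cohomology in all degrees $\leq s$. So $\mc P_c$ is a Witt complex.
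\end{proof}

\begin{lemma}\label{L: alg}
Let $(Y,\Sigma)$ be an oriented singular pair of dimension $m\in\{2k,2k+1\}$, with $k\geq1$ and $\dim\Sigma\leq m-2$. Let $Z\subset\Sigma$ be closed, with $\dim Z\leq m-2k$. Let $\mc E$ be a reflexive complex, with an isomorphism $\mc E\cong\mc E^\vee$, that restricts to a Witt complex on $Y-Z$. Suppose that:
\begin{enumerate}
\item $\mc H^j(\mc E)=0$ for $j>k$;
\item the sheaf $\mc G=\mc H^k(\mc E)$ is reflexive, and $(\mc G[-k])^\vee\cong\mc G'[-k]$ for a sheaf $\mc G'$;
\item the truncation map $b:\mc E\to\mc G[-k]$ and its dual $a:\mc G'[-k]\to\mc E$ satisfy $ba=0$.
\end{enumerate}
Then $Y$ is a Witt space. Its Witt complex is the cone of a lift $a_1:\mc G'[-k]\to\tau_{\leq k-1}\mc E$ of $a$.
\end{lemma}

\begin{proof}
Witt complexes in dimension $m$ have no cohomology in degrees $\geq k$, so $\mc G$ and $\mc G'$ are supported on $Z$. Put $\mc E_1=\tau_{\leq k-1}\mc E$. The lift $a_1$ exists by (3). Its cone $\mc Q$ is reflexive, agrees with $\mc E$ on $Y-Z$, and has cohomology only in degrees $\leq k-1$.

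We claim that $\mc Q^\vee$ also has cohomology only in these degrees. There are triangles
\[
\mc G'[-k]\to\mc E^\vee\to\mc E_1^\vee\xrightarrow{+1},\qquad
\mc Q^\vee\to\mc E_1^\vee\xrightarrow{\ a_1^\vee\ }\mc G[-k]\xrightarrow{+1}.
\]
The first shows that $\mc E_1^\vee$ has cohomology only in degrees $\leq k$, and that $\mc H^k(\mc E^\vee)\to\mc H^k(\mc E_1^\vee)$ is onto. The composite $\mc E^\vee\to\mc E_1^\vee\to\mc G[-k]$ is $a^\vee$. By reflexivity this is $b$ up to isomorphism, so it is an isomorphism on $\mc H^k$. Hence $a_1^\vee$ is an isomorphism on $\mc H^k$, and the second triangle proves the claim.

For $j\leq k-1$ we have $\dim Z\leq m-2j-2$. So $(Wc)$ holds for $\mc Q$, by the sum theorem.
\end{proof}

\begin{proposition}\label{P: collapse}
Let $X$ be a compact Witt space of dimension $2k>0$, and let $A\subset X$ be compact and nonempty. Suppose that $H^j(A;\mc P)=0$ for $j>k$, that $H^k(A;\mc P)$ is finite-dimensional, and that the image $\Lambda$ of $H^k_A(X;\mc P)$ in $H^k(X;\mc P)$ is isotropic. Then $X/A$ is a Witt space bordant to $X$, and its middle intersection cohomology is $\Lambda^\perp/\Lambda$.
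\end{proposition}

\begin{proof}
Put $C=H^k_A(X;\mc P)$, so that $H^k(A;\mc P)=C^*$. Let $\pi:X\to X'=X/A$ be the quotient map, and let $x=\pi(A)$. The singular set of $X'$ is $\pi(\Sigma\cup A)$.

Apply Lemma \ref{L: alg} with $Z=\{x\}$ and $\mc E=R\pi_*\mc P$. By proper base change, $\mc G$ is the skyscraper $C^*$ at $x$, and so $\mc G'$ is the skyscraper $C$. The map $ba$ is the composite
\[
H^k_A(X;\mc P)\to H^k(X;\mc P)\to H^k(A;\mc P).
\]
This is the pullback to $C$ of the intersection form, so it is zero. Thus $X'$ is Witt. The kernel of the second map is $\Lambda^\perp$, which gives $H^k(X';\tau_{\leq k-1}\mc E)=\Lambda^\perp$. Passing to the cone of $a_1$ divides this group by $\Lambda$.

Next let $Y$ be obtained from $X\times\R$ by collapsing each set $A\times\{t\}$ with $t\geq0$ to a point. The quotient map $\Pi$ is proper. The collapsed points form a closed half-line $Z\cong[0,\infty)$, and $Y-Z$ is an open subset of $X\times\R$. The singular set $Z\cup\Pi(\Sigma\times\R)$ has dimension $\leq2k-1$.

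Apply Lemma \ref{L: alg} with $m=2k+1$ and $\mc E=R\Pi_*\pr^*\mc P$. Now $\mc G$ is the constant sheaf $C^*$ on $[0,\infty)$. Hence $\mc G'$ is the constant sheaf $C$ on $(0,\infty)$, extended by zero. The map $ba$ is a map of sheaves, so it can be checked on stalks with $t>0$. There $Y$ is $X'\times(0,\infty)$, and $\mc E$, $a$ and $b$ are pulled back from $X'$. So $ba=0$, and $Y$ is Witt.

The part of $Y$ with $-1\leq t\leq1$ is a bordism from $X$ to $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
By Lemma \ref{L: invariant}, $w$ is a bordism invariant. If $n$ is odd, then $X$ bounds by Lemma \ref{L: cone}.

Suppose that $n=2$. Then $\Sigma$ has dimension $\leq0$ and $\mc P$ is a single sheaf in degree $0$. So $H_1(U;\F)=H^1_c(U;\F)$ maps onto $H^1(X;\mc P)$. If the latter group is nonzero, some simple closed curve $A\subset U$ has nonzero image in it. That image is isotropic because the form is alternating. Proposition \ref{P: collapse} then lowers $\dim H^1(X;\mc P)$ by two through a bordism. After finitely many steps, Lemma \ref{L: cone} applies.

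Now suppose that $n=2k\geq4$, that $X$ has nonempty manifold part, and that $w(X)=0$ if $k$ is even. (If $U$ is empty, then $\mc P=0$ by uniqueness, and Lemma \ref{L: cone} applies.) By Proposition \ref{P: basic}(3) and (4), $U$ has finitely many components. Join them by attaching oriented $1$-handles to $X\times[0,1]$ along balls in $U\times\{1\}$. By Proposition \ref{P: basic}(2), this is a bordism of Witt spaces. So we may assume that $U$ is connected.

The form on $H^k(X;\mc P)$ is either alternating or symmetric with trivial Witt class. In both cases it has a Lagrangian $\Lambda$. If $\Lambda=0$, we apply Lemma \ref{L: cone} at once. Otherwise, Proposition \ref{P: carrier} provides a compact set $A$ to which Proposition \ref{P: collapse} applies. The space $X/A$ is bordant to $X$, and its middle intersection cohomology is $\Lambda^\perp/\Lambda=0$. It therefore bounds by Lemma \ref{L: cone}. This proves the first statement.

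Witt spaces of dimensions $0$ and $1$ are manifolds, so $\Omega_0=\Z$. Finally, the PL Witt bordism groups are $\Z$ in dimension $0$, are isomorphic to $W(\F)$ by $w$ in dimensions $4k>0$, and vanish otherwise. This is due to Siegel \cite{Si} for $\Q$ and to Friedman \cite{F2} for $\F_p$. Hence $w$ is onto, and the map from PL bordism is an isomorphism.
\end{proof}

\begin{corollary}\label{C: arc}
Let $X$ be a compact oriented topological Witt pseudomanifold of dimension $n\geq3$, with $w(X)=0$ if $4\mid n$. Then $X$ bounds a Witt space that is a topological pseudomanifold with boundary outside one arc in its interior.
\end{corollary}

\begin{proof}
Cones on topological pseudomanifolds are locally conical, and so are the traces of the $1$-handle attachments. It remains to consider the collapse of $A$ in the resulting pseudomanifold $X_1$, followed by the cone on $X_1/A$. The collapsed copies of $A$, together with the vertex, form an arc. Away from this arc, the interior of this part of the bordism is locally an open subset of $X_1\times\R$.
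\end{proof}

\end{document}
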